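\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Foliations by exterior minimal graphs]{A short proof of the existence of foliations by exterior minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq3$, be an exterior domain of class $C^{2,\alpha}$. Aiolfi, Bustos and Ripoll constructed a foliation by bounded minimal graphs over $\Omega$ with zero boundary values, indexed by their maximal slope, and found sharp bounds for its height at infinity. We prove their theorem using only the maximum principle and classical elliptic theory. Two pointwise gradient bounds and a barrier replace the geometric measure theory and the asymptotic analysis in the original proof. The bounds also show that the two extremal solutions vanish continuously on $\partial\Omega$, which had been left open, and that their graphs are $C^{2,\alpha}$ up to the boundary.
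\end{abstract}

\maketitle

\section{Introduction}

By an exterior domain we mean a connected open set $\Omega\subset\R^n$ with compact, nonempty complement. Given $\varphi\in C^0(\partial\Omega)$, the exterior Dirichlet problem for the minimal surface equation asks for $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ with
\begin{equation}\label{edp}
\mathcal M(u):=\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .
\end{equation}

For $n=2$, the behavior of solutions at infinity was described by Nitsche \cite{N}. Obstructions to existence were found by Osserman \cite{O}, Krust \cite{Kr}, and Kutev and Tomi \cite{KT}. For $\varphi=0$, on the other hand, Ripoll \cite{R} obtained a one-parameter family of solutions, and Ripoll and Tomi \cite{RT} completed it with its limit leaves. Krust also showed that the region between two solutions with the same normal at infinity is foliated by solutions. Kuwert \cite{K} extended this to all dimensions.

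For $n\geq3$ and $\varphi=0$, Aiolfi, Bustos and Ripoll \cite{ABR} proved that every $C^{2,\alpha}$ exterior domain carries such a foliation. They construct the leaves with the implicit function theorem and control them at infinity by theorems of Schoen \cite{S} and Simon \cite{Si}. They identify the limit leaf with a minimizer in $BV$, so as to apply Bourni's boundary regularity theory \cite{Bo}, which rests on geometric measure theory. Perron's method gives the lower height bound, and the foliation comes from a classification of solutions together with Kuwert's theorem. We know of no other proof. Related problems have since been treated for helicoidal domains \cite{AAR} and for Weingarten surfaces \cite{Be}.

Here we prove the whole theorem without any of these tools. The main point is that the nonnegative leaves satisfy
\begin{equation}\label{two}
u\sqrt{1+|\nabla u|^2}\leq u(\infty),\qquad
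\sqrt{1+|\nabla u|^2}\leq C+\langle X,\nabla u\rangle ,
\end{equation}
where $X$ is a fixed vector field pointing into $\Omega$ along $\partial\Omega$, and $C$ is the same for all leaves. Both inequalities follow in a few lines from the maximum principle. The first controls the gradient in the interior and at infinity, and forces the limit leaf to attain its boundary values. The second says that near a boundary point all the leaves are graphs of bounded slope in one tilted direction, so that Schauder theory applies to them uniformly.

We keep from \cite{R,ABR} the exhaustion by bounded domains with prescribed maximal slope, the catenoid barriers, and the use of boundary tangency for uniqueness and rigidity. Applying the maximum principle to a weight times $\sqrt{1+|\nabla u|^2}$ is Korevaar's method \cite{Ko}. For continuity estimates of the same type as the first inequality in \eqref{two}, see \cite{KS} and \cite[Section 3]{FS}. The combination $\sqrt{1+|\nabla u|^2}-\langle X,\nabla u\rangle$ is borrowed from gradient estimates for the capillarity problem, as in \cite{Ge}.

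\section{Fundamental solutions}

From now on $n\geq3$, and a \emph{solution} is a $C^2$ function with $\mathcal M(u)=0$. Let $B_\lambda$ be an open ball of radius $\lambda$ and let $r$ be the distance to its center. The function
\[
v_\lambda=v_\lambda(r)=\lambda\int_1^{r/\lambda}\frac{dt}{\sqrt{t^{2n-2}-1}},\qquad r\geq\lambda,
\]
is a solution for $r>\lambda$ and vanishes on $\partial B_\lambda$. Its graph is the upper half of a catenoid, a smooth hypersurface with boundary which is vertical along $\partial B_\lambda$. The derivative $v_\lambda'(r)$ decreases from $+\infty$ to $0$, and
\[
v_\lambda(\infty)=\sigma_n\lambda,\qquad
\sigma_n:=\int_1^\infty\frac{dt}{\sqrt{t^{2n-2}-1}}<\infty .
\]

The \emph{fundamental solutions} on the exterior of $B_\lambda$ are $0$ and the functions $\pm(v_\mu(r)-v_\mu(\lambda))$, $0<\mu\leq\lambda$. As $\mu$ runs through $(0,\lambda)$, the boundary slope $v_\mu'(\lambda)$ runs through $(0,\infty)$.

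\section{The theorem and its proof}

We first state the classical facts that we use. Throughout, $0<\alpha<1$.

\step{Maximum principles.} The difference of two solutions $u,v$ on a connected open set satisfies a linear elliptic equation without zero order term, so \cite[Lemma 3.4, Theorem 3.5]{GT} apply to it. Thus $u\leq v$ on the boundary, and at infinity if the domain is exterior, implies $u\leq v$ everywhere. If $u\leq v$ and $u\not\equiv v$, then $u<v$ in the interior. In that case Hopf's lemma gives $\partial_\nu u<\partial_\nu v$ at any boundary point where $u=v$ and near which $u$, $v$ and the boundary are $C^2$. Here and below $\nu$ is the unit normal pointing into the domain.

\step{Elliptic estimates.} Let $F\in C^\infty(\R^n)$ have positive definite Hessian, let $U$ be a $C^{2,\alpha}$ domain, and let $B'\Subset B$ be balls. Suppose that $w\in C^{2,\alpha}(\overline U\cap B)$ satisfies
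\[
\operatorname{div}\big(DF(\nabla w)\big)=0,\qquad |w|+|\nabla w|\leq k\qquad\text{in }U\cap B,
\]
and is constant on $\partial U\cap B$, which may be empty. Then $w$ is smooth in $U\cap B$, and its $C^{2,\alpha}$ norm on $\overline U\cap B'$ is bounded in terms of $F,U,B,B',\alpha,k$. This is the local H\"older gradient estimate of \cite[Section 13.1]{GT}, followed by Schauder theory \cite[Corollaries 6.3, 6.7, Theorem 6.17]{GT}. The minimal surface equation is the case $F(\xi)=\sqrt{1+|\xi|^2}$.

\step{The Leray--Schauder theorem.} A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $w=\theta Tw$, $0\leq\theta\leq1$, form a bounded set \cite[Theorem 11.3]{GT}.

\step{Identities on a minimal graph.} For a solution $u$ put $W=\sqrt{1+|\nabla u|^2}$, and let $N=(-\nabla u,1)/W$ be the unit normal of its graph. We regard functions of $x$ as functions on the graph. Let $\Delta$ be the Laplacian of the graph, $A$ its second fundamental form, and $L=\Delta+|A|^2$. Coordinate functions are harmonic and the components of $N$ are Jacobi fields \cite[Chapter 1]{CM}, so
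\[
\Delta u=0,\qquad \Delta(u^2)=2(1-W^{-2}),\qquad LN=0,\qquad L(1/W)=0 .
\]
We need two consequences.
\begin{itemize}
\item[(A)] If $u$ is $C^1$ on the closure of a bounded open set and $u\geq0$, then $W$ and $uW$ attain their maxima on the boundary. Indeed, let $h=1$ or $h=u$, and let $m\geq0$ be the boundary maximum of $hW$. Then $h-m/W$ is subharmonic and is nonpositive on the boundary.
\item[(B)] If $h$ is smooth and $hW$ has an interior maximum $m$, then $Lh\leq0$ at that point. Indeed, $h-m/W$ has maximum $0$ there, so $Lh=L(h-m/W)=\Delta(h-m/W)\leq0$.
\end{itemize}

The following is Theorem 1 of \cite{ABR}, with a stronger assertion (ii). We identify $\R^n$ with $\R^n\times\{0\}$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\geq3$, be an exterior domain of class $C^{2,\alpha}$. Let $\rho$ be the largest number such that each $p\in\partial\Omega$ lies on a sphere $S_p\subset\R^n\setminus\Omega$ of radius $\rho$. Let $B_\varrho$ be the smallest ball whose closure contains $\partial\Omega$. There are bounded solutions $u_s\in C^\infty(\Omega)$, $s\in[-\infty,\infty]$, with $u_{-s}=-u_s$ and the following properties.
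\begin{enumerate}
\item[(i)] For finite $s$ we have $u_s\in C^{2,\alpha}(\overline\Omega)$, $u_s=0$ on $\partial\Omega$, and
\[
\max_{\partial\Omega}|\nabla u_s|=\max_{\overline\Omega}|\nabla u_s|=|s| .
\]
\item[(ii)] The function $u_\infty$ extends continuously by $0$ to $\partial\Omega$. Its graph $M$ over $\overline\Omega$ is a $C^{2,\alpha}$, and hence $C^{1,1}$, manifold with boundary $\partial M=\partial\Omega$.
\item[(iii)] For every $s$, as $|x|\to\infty$, $u_s(x)$ has a finite limit $u_s(\infty)$ and $\nabla u_s(x)\to0$.
\item[(iv)] Both $u_s(\infty)$ and $u_s(x)$, for each $x\in\Omega$, are bounded and strictly increasing functions of $s$.
\item[(v)] We have $\sigma_n\rho\leq u_\infty(\infty)\leq\sigma_n\varrho$. Equality on either side implies that $\rho=\varrho$, that $\Omega$ is the exterior of a ball of this radius, and that the $u_s$ are the fundamental solutions.
\item[(vi)] The graphs of the $u_s$, $s\in\R$, foliate
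\[
O=\{(x,z)\in\Omega\times\R:\ u_{-\infty}(x)<z<u_\infty(x)\}.
\]
More precisely, $s\mapsto u_s$ is continuous from $\R$ to $C^2_{\rm loc}(\overline\Omega)$, and $(x,s)\mapsto(x,u_s(x))$ is a homeomorphism of $\Omega\times\R$ onto $O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Place the origin at the center of $B_\varrho$ and fix $p_0\in\partial\Omega\cap\partial B_\varrho$. Note that $\{|x|>\varrho\}\subset\Omega$. We set $u_0=0$ and $u_{-s}=-u_s$, so only $s>0$ has to be considered.

\step{Step 1. The solutions of finite slope.} Fix $0<s<\infty$ and $R>\varrho$, and let $\Omega_R=\Omega\cap B_R(0)$. For $f\in C^{1,\alpha}(\overline\Omega_R)$ let $\eta_f\in C^{2,\alpha}(\overline\Omega_R)$ solve the linear problem
\[
\sum_{i,j}\big((1+|\nabla f|^2)\delta_{ij}-\partial_if\,\partial_jf\big)\partial_{ij}\eta=0,
\qquad \eta|_{\partial\Omega}=0,\quad \eta|_{\partial B_R}=1 .
\]
By \cite[Theorems 6.6, 6.14]{GT}, $\eta_f$ exists, is unique, and stays bounded in $C^{2,\alpha}$ when $f$ stays bounded in $C^{1,\alpha}$. Also $0\leq\eta_f\leq1$, and the radial segment from $p_0$ to $\partial B_R$ shows that $\max|\nabla\eta_f|\geq1/(R-\varrho)$. Hence
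\[
Tf=\frac{s\,\eta_f}{\max_{\overline\Omega_R}|\nabla\eta_f|}
\]
defines a continuous compact map of $C^{1,\alpha}(\overline\Omega_R)$ into itself. If $w=\theta Tw$ with $0\leq\theta\leq1$, then $w$ is a solution, constant on $\partial\Omega$ and on $\partial B_R$, with $|\nabla w|\leq s$ and $0\leq w\leq s(R-\varrho)$. The elliptic estimates bound all such $w$, so $T$ has a fixed point $w_R$. It is a solution and, for some constant $t_R$,
\[
w_R|_{\partial\Omega}=0,\qquad w_R|_{\partial B_R}=t_R,\qquad 0\leq w_R\leq t_R,\qquad \max|\nabla w_R|=s .
\]

On the annulus $\varrho\leq|x|\leq R$, the function $v_\varrho-w_R$ attains its maximum on the boundary. It cannot do so on $\partial B_\varrho$, where its radial derivative is $+\infty$. Therefore
\[
t_R-v_\varrho(R)+v_\varrho\leq w_R\leq t_R\qquad\text{for }\varrho\leq|x|\leq R .
\]
At $p_0$ this gives $t_R\leq\sigma_n\varrho$. On $\partial B_R$, where both inequalities are equalities, it gives $|\nabla w_R|\leq v_\varrho'(R)$, which tends to $0$ as $R\to\infty$. So (A) yields, for large $R$,
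\[
\max_{\partial\Omega}|\nabla w_R|=s,\qquad
w_R\sqrt{1+|\nabla w_R|^2}\leq t_R\sqrt{1+v_\varrho'(R)^2}.
\]

By the elliptic estimates, along some sequence $R\to\infty$ we have $t_R\to c_s$ and $w_R\to u_s$ in $C^2_{\rm loc}(\overline\Omega)$, where $u_s$ is a solution satisfying (i). Writing $W_s=\sqrt{1+|\nabla u_s|^2}$, we obtain
\begin{equation}\label{basic}
\begin{aligned}
&0\leq u_s\leq u_sW_s\leq c_s\leq\sigma_n\varrho&&\text{in }\Omega,\\
&u_s\geq c_s-\sigma_n\varrho+v_\varrho&&\text{for }|x|>\varrho .
\end{aligned}
\end{equation}
Since $u_s\not\equiv0$, we have $c_s>0$. Now \eqref{basic} shows that $u_s\to c_s$ at infinity, and then that $W_s\to1$. This proves (iii) for finite $s$.

\step{Step 2. Dependence on $s$.} Call a solution \emph{admissible} if it is nonnegative, is $C^2$ up to $\partial\Omega$, vanishes there, and has a finite limit at infinity. Its \emph{slope} is $\max_{\partial\Omega}\partial_\nu u=\max_{\partial\Omega}|\nabla u|$. By comparison, distinct admissible solutions $u,\tilde u$ have distinct limits, say $u(\infty)<\tilde u(\infty)$. Then $u<\tilde u$ in $\Omega$ and $\partial_\nu u<\partial_\nu\tilde u$ on $\partial\Omega$, so $u$ has the smaller slope. Consequently $u_s$ is the only admissible solution of slope $s$, and $u_s(x)$ and $c_s$ increase strictly with $s\in[0,\infty)$, where $c_0=0$.

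Let $s_j\to s$ in $[0,\infty)$. Every subsequence of $(u_{s_j},c_{s_j})$ has a further subsequence converging in $C^2_{\rm loc}(\overline\Omega)\times\R$. The limit pair satisfies \eqref{basic}, so the limit function is admissible. It has slope $s$, and therefore equals $u_s$. Thus $u_s$ depends continuously on $s$.

\step{Step 3. The limit leaf and the foliation.} Let $u_\infty$ and $c_\infty$ be the increasing limits of $u_s$ and $c_s$. For $s\geq1$, \eqref{basic} gives $W_s\leq\sigma_n\varrho/u_1$ in $\Omega$. Hence $u_s\to u_\infty$ in $C^2_{\rm loc}(\Omega)$, and $u_\infty$ is a smooth solution satisfying \eqref{basic}. As in Step 1, (iii) follows, with $u_\infty(\infty)=c_\infty$. We now also have (iv) and the upper bound in (v).

For each $x\in\Omega$, the map $s\mapsto u_s(x)$ is continuous and strictly increasing on $\R$, with limits $u_{\pm\infty}(x)$. So $(x,s)\mapsto(x,u_s(x))$ is a continuous bijection onto $O$. Its inverse is continuous because the sets $\{u_a(x)<z<u_b(x)\}$ are open. This proves (vi).

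Moreover, \eqref{basic} gives $|\nabla(u_s^2)|\leq2\sigma_n\varrho$. Integrating from the nearest boundary point and letting $s\to\infty$, we get
\[
u_\infty(x)^2\leq2\sigma_n\varrho\,\operatorname{dist}(x,\partial\Omega).
\]
Thus $u_\infty$ extends continuously by $0$ to $\partial\Omega$. By Dini's theorem, $u_s\to u_\infty$ uniformly on compact subsets of $\overline\Omega$.

\step{Step 4. A gradient bound in a tilted direction.} Fix a smooth, compactly supported vector field $X$ on $\R^n$ with $\langle X,\nu\rangle\geq1$ on $\partial\Omega$. We claim that there is a constant $C$ such that
\begin{equation}\label{tilt}
W_s\leq C+\langle X,\nabla u_s\rangle\quad\text{in }\overline\Omega,\qquad\text{for all }0<s<\infty .
\end{equation}

Drop the index $s$, and view $X$ as a horizontal field on $\R^{n+1}$ independent of the height. Let $\tau_1,\dots,\tau_n$ be an orthonormal tangent frame of the graph. Since the graph is minimal and $LN=0$,
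\[
L\langle X,N\rangle=\sum_i\langle D^2X(\tau_i,\tau_i),N\rangle+2\sum_i\langle D_{\tau_i}X,D_{\tau_i}N\rangle\geq-b-2b|A|,
\]
where $b>0$ depends only on $X$. Fix $K>b^2+b$ and set
\[
h=1+\langle X,N\rangle+Ku^2 .
\]
Since $L1=|A|^2$ and $L(u^2)\geq2(1-W^{-2})$, we have
\[
Lh\geq|A|^2-2b|A|-b+2K(1-W^{-2})>K(1-2W^{-2}).
\]
By (B), at an interior maximum of $hW$ we have $W<\sqrt2$, and therefore
\[
hW\leq C:=\sqrt2\,\big(1+\max|X|+K\sigma_n^2\varrho^2\big).
\]
Now $hW=(1+Ku^2)W-\langle X,\nabla u\rangle$. On $\partial\Omega$ we have $u=0$ and $\nabla u=|\nabla u|\nu$, so $hW\leq W-|\nabla u|\leq1$. At infinity, $hW\to1+Kc_s^2\leq C$. Hence $hW\leq C$ everywhere, which implies \eqref{tilt}.

\step{Step 5. Regularity of $M$.} Fix $p\in\partial\Omega$ and put $e=X(p)/C$, a vector pointing into $\Omega$ at $p$. Choose a neighborhood $\Gamma$ of $p$ in $\partial\Omega$ and $\delta>0$ so small that $(q,t)$ are coordinates on the neighborhood
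\[
V=\{q+te:\ q\in\Gamma,\ 0\leq t<\delta\}
\]
of $p$ in $\overline\Omega$, and that $|X-X(p)|\leq1/2$ on $V$. With $\partial_e=\langle e,\nabla\rangle$, inequality \eqref{tilt} gives $W_s\leq C+C\partial_eu_s+W_s/2$, that is,
\begin{equation}\label{local}
W_s\leq2C(1+\partial_eu_s)\quad\text{in }V .
\end{equation}

Thus $t\mapsto t+u_s(q+te)$ has positive derivative. It vanishes at $0$ and is at least $t$, so its inverse is defined on all of $[0,\delta)$. By the inverse function theorem, there is a $C^{2,\alpha}$ function $\psi_s$ on $V$ with
\begin{equation}\label{shear}
\psi_s(y)=u_s\big(y-\psi_s(y)e\big),\qquad u_s(x)=\psi_s\big(x+u_s(x)e\big).
\end{equation}
The first identity holds on $V$. The second holds on a neighborhood of $p$ in $\overline\Omega$ independent of $s$, because $0\leq u_s\leq u_\infty$ and $u_\infty(x)\to0$ as $x\to p$. We have $\psi_s=0$ on $\Gamma$ and $0\leq\psi_s\leq\sigma_n\varrho$. Differentiating and using \eqref{local}, we find
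\[
|\nabla\psi_s(y)|=\frac{|\nabla u_s(x)|}{1+\partial_eu_s(x)}\leq2C,\qquad x=y-\psi_s(y)e .
\]

The map $y\mapsto(y-\psi_s(y)e,\psi_s(y))$ parametrizes part of the graph of $u_s$. Its area element is $F(\nabla\psi_s)\,dy$, where
\[
F(\xi)=\sqrt{|\xi|^2+(1-\langle e,\xi\rangle)^2}.
\]
The graph is stationary for area, so $\operatorname{div}(DF(\nabla\psi_s))=0$. The function $F$ is the Euclidean norm restricted to an affine hyperplane of $\R^{n+1}$ that misses the origin. It is therefore smooth, with positive definite Hessian. By the elliptic estimates, the $\psi_s$ are bounded in $C^{2,\alpha}$ on a fixed neighborhood of $p$ in $\overline\Omega$.

Every sequence $s_j\to\infty$ thus has a subsequence along which $\psi_{s_j}$ converges in $C^2$ near $p$ to a $C^{2,\alpha}$ function $\psi$ that vanishes on $\partial\Omega$. Both identities \eqref{shear} pass to the limit. They say that, near $p$, the set $M$ is the image of the graph of $\psi$ under the linear isomorphism $(y,z)\mapsto(y-ze,z)$. This proves (ii).

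It also follows that \emph{$M$ is vertical at some point of $\partial\Omega$}. Indeed, choose $p_j\in\partial\Omega$ with $|\nabla u_j(p_j)|=j$, and apply the above at an accumulation point $p$ of $(p_j)$. Along a subsequence, the tangent hyperplanes of the graphs of $u_j$ at $p_j$ converge to $T_pM$, and their slopes tend to infinity.

\step{Step 6. The lower bound and the cases of equality.} Consider the following two situations.
\begin{itemize}
\item If $c_\infty\leq\sigma_n\rho$, let $p\in\partial\Omega$ be a point where $M$ is vertical, and center $v_\rho$ at the center of $S_p$. The domain $\Omega$ lies outside $S_p$, and $u_\infty\leq v_\rho$ by comparison. Put $(f_1,f_2)=(u_\infty,v_\rho)$.
\item If $c_\infty=\sigma_n\varrho$, let $p=p_0$. Then $v_\varrho\leq u_\infty$ by \eqref{basic}. Put $(f_1,f_2)=(v_\varrho,u_\infty)$.
\end{itemize}
In both, $f_i$ is a positive solution on an exterior domain $U_i$ and vanishes on $\partial U_i$. Moreover $U_1\subset U_2$, $f_1\leq f_2$ and $p\in\partial U_1\cap\partial U_2$. The two closed graphs are $C^2$ hypersurfaces with boundary. The graph of $f_1$ is vertical at $p$, that is, $\partial_\nu f_1(p)=+\infty$. Hence the graph of $f_2$ is vertical there too.

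Take coordinates $x=(x',x_n)$ with origin at $p$ and with $\nu(p)$ along the positive $x_n$-axis. Both graphs lie in $\{z\geq0\}$ and have their boundaries in $\{z=0\}$. Near $p$ they can therefore be written as $x_n=g_i(x',z)$ over a small half ball in $\{z\geq0\}$. The $g_i$ are solutions, $C^2$ up to $\{z=0\}$, with $g_i(0)=0$ and $\nabla g_i(0)=0$. Also $g_2\leq g_1$, since, as $x_n$ increases, the larger function $f_2$ reaches the height $z$ no later than $f_1$ does.

Hopf's lemma at $0$ forces $g_1\equiv g_2$. So $f_1=f_2$ at some point of $U_1$, and hence throughout $U_1$. In particular $f_2$ vanishes on $\partial U_1$, so $\partial U_1$ does not meet $U_2$. As $U_2$ is connected, $U_1=U_2$.

In either situation, then, $\Omega$ is the exterior of a ball, $\rho=\varrho$, $u_\infty=v_\rho$ and $c_\infty=\sigma_n\rho$. The remaining $u_s$ are the fundamental solutions by the uniqueness in Step 2. In particular, $c_\infty<\sigma_n\rho$ never occurs. This proves (v) and completes the proof.
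\end{proof}

\noindent\textbf{Remarks.}

\noindent(a) In \cite{ABR} the graph of $u_\infty$ is shown to be contained in a $C^{1,1}$ manifold with boundary $\partial\Omega$, which might include a piece of the cylinder $\partial\Omega\times\R$. Remark (a) of that paper leaves open whether $u_\infty\in C^0(\overline\Omega)$. Assertion (ii) shows that it is, and that no such piece occurs.

\smallskip
\noindent(b) For every $\Omega$, the best H\"older exponent of $u_\infty$ on $\overline\Omega$ is $1/2$. By Step 3, the function $u_\infty^2$, extended by zero, is Lipschitz on $\R^n$, so $u_\infty\in C^{0,1/2}(\overline\Omega)$. At a point $p$ where $M$ is vertical, write $M$ as $x_n=g(x',z)$ as in Step 6. Then $g(0,z)=O(z^2)$, so $u_\infty(p+t\nu)\geq a\sqrt t$ for some $a>0$ and all small $t>0$.

\end{document}
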